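# True Onsager relations from unconventional time reversals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every finite quantum system has an antiunitary symmetry, and Campisi has shown that such an "unconventional time reversal" need not enforce the Onsager relations in a magnetic field. We prove that interactions change both conclusions in the thermodynamic limit. We attach an arbitrary finite sample to semi-infinite Heisenberg ferromagnets, assuming only a unique gapped ground state. If any antilinear homomorphism of the quasi-local observables inverts the dynamics, then the low-energy magnon transmissions obey the ordinary Onsager relations at fixed field, up to a permutation of identical leads. As a consequence, three Heisenberg chains joined at their ends, in suitable non-coplanar fields, have no time reversal at all.

## Introduction

Whether a magnetic field can improve a heat engine depends on whether it really breaks Onsager's reciprocity [1]. The answer is not obvious, because a system that violates the textbook time reversal may obey another one. Robnik and Berry called this a false violation [2]. Later work found large classes of such unconventional time reversals, and used them to derive reciprocity relations at fixed field [3–7].

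Campisi [8] made two observations about these results. Complex conjugation in the energy eigenbasis is always a symmetry, so unconventional time reversals are omnipresent in quantum mechanics. Moreover, they only yield "false Onsager relations", which concern observables of definite parity under the new symmetry and are compatible with a violation of the true ones. He also stated, without proof, that a Heisenberg magnet in non-coplanar fields generally has no antiunitary symmetry besides the trivial one.

Steady transport, however, requires infinite reservoirs. A symmetry of an infinite system has to map observables to observables, and commuting with the Hamiltonian does not ensure that. Rigorous derivations of the Onsager relations therefore postulate such a map, and also postulate how it acts on the reservoirs and their couplings [9,10]. To our knowledge it has not been determined whether such a map always exists, nor what its mere existence implies.

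We settle both questions for magnets with Heisenberg leads. We prove that i) any time reversal, however it acts on the spins, forces the true Onsager relations on the magnon transmissions, up to a permutation of identical leads; ii) a nearest-neighbour Heisenberg magnet of the type studied in [8] can have no time reversal at all; iii) in that case every antiunitary symmetry of the finite magnet, the trivial one included, becomes nonlocal as the size grows.

The proof rests on an out-of-time-order correlator. It is known that such four-point functions probe two-particle scattering [11–13], and we use standard methods of magnon scattering theory [14,15]. Nonreciprocal junctions of Heisenberg chains have been studied in [16]. The new step is to use the correlator to recover, from the dynamics alone, the lead in which a magnon travels.

## Time reversals of an infinite magnet

Take a sample with a finite-dimensional Hilbert space, and attach to it finitely many semi-infinite chains of spins 1/2, the leads. Their sites are $u=(a,x)$, where $a$ labels the lead and $x\ge1$. Lead $a$ is in a uniform field along the unit vector $\mathbf e_a$. Let $\sigma_u^+$ turn the spin at $u$ from parallel to antiparallel to $\mathbf e_a$. Put $n_u=\sigma^+_u\sigma^-_u$ and $X_{uw}=(1+\boldsymbol\sigma_u\cdot\boldsymbol\sigma_w)/2$. The Hamiltonian is

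$$
H=V+\sum_a\sum_{x\ge1}\Big[J_a\big(1-X_{(a,x),(a,x+1)}\big)+b_a\,n_{(a,x)}\Big],\qquad J_a,b_a>0. \tag{1}
$$

Here $V$ is any Hermitian operator acting on the sample and on the spins with $x=1$. It need not be small, nor conserve any spin component. We call two leads identical if they have the same $J_a$ and $b_a$, and we set $b=\min_a b_a$.

Let $H_r$ be the Hamiltonian with the leads cut after $x=r$. Our only assumption is that, for all large $r$, its lowest eigenvalue $\epsilon_r$ is simple and lies at least $\gamma>0$ below the others. Decreasing $\gamma$ if necessary, we take $\gamma\le b$.

The observables of the infinite system form the quasi-local algebra $\mathfrak A$, the norm closure of the operators acting on finitely many sites. They evolve according to the norm limit $\tau_t(A)=\lim_r e^{iH_rt}Ae^{-iH_rt}$, with $\hbar=1$ [17]. By a time reversal we mean any antilinear map $\theta:\mathfrak A\to\mathfrak A$ such that

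$$
\theta(1)=1,\quad \theta(AB)=\theta(A)\theta(B),\quad \theta(A^\dagger)=\theta(A)^\dagger,\quad \theta\circ\tau_t=\tau_{-t}\circ\theta. \tag{2}
$$

For a finite system these are the maps $A\mapsto KAK^\dagger$ of [8]. We do not require $\theta$ to be invertible or to respect the geometry, and we impose no decay rate on the tails of $\theta(A)$.

A magnon in lead $a$ has energy and velocity

$$
E=b_a+2J_a(1-\cos k_a),\qquad v_a=2J_a\sin k_a,\qquad 0<k_a<\pi. \tag{3}
$$

Fix an open interval $\Delta\subset(b,b+\gamma)$ that contains no band edge, and call a lead open if its band contains $\Delta$. We shall see that scattering in $\Delta$ is described by a unitary matrix $S(E)$ indexed by the open leads. The probability of transmission from $c$ to $a$ is $\mathcal T_{ac}=|S_{ac}|^2$. Our main result is the following.

*If the magnet (1) has a time reversal, there is a permutation $\pi$ of the open leads, moving only identical leads into each other, such that for almost every $E\in\Delta$*

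$$
\mathcal T_{ac}(E)=\mathcal T_{\pi c,\pi a}(E). \tag{4}
$$

*The amplitudes obey $S_{ac}=e^{i(\alpha_a+\beta_c)}S_{\pi c,\pi a}$ with real $\alpha_a(E),\beta_c(E)$. In particular, if no two leads are identical, then $\mathcal T_{ac}=\mathcal T_{ca}$.*

The last equality is the Onsager relation in its Landauer–Büttiker form [18], with the same field on both sides. The next four sections contain the proof.

## The ground state

A state $\omega$ of $\mathfrak A$ is a ground state if $-i\,\omega(A^\dagger\dot A)\ge0$ whenever $\dot A=\partial_t\tau_t(A)|_{t=0}$ exists [17]. For local $A$ this reads $\omega(A^\dagger[H,A])\ge0$. Take $A=|\xi\rangle\langle j|$ on a finite region and sum over a basis $j$. We find that resetting the region to any state $\xi$ cannot lower the energy.

Reset the segment $[x,z]$ of lead $a$, with $x\ge2$, to the state aligned with the field. Since $1-X\ge0$, we obtain, omitting the lead index,

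$$
b_a\sum_{y=x}^{z}\omega(n_y)\le J_a\big[\omega(n_{x-1})+\omega(n_{z+1})\big].
$$

Hence the tails $t_x=\sum_{y\ge x}\omega(n_y)$ are finite, $t_2\le J_a/b_a$, and $b_at_x\le J_a(t_{x-1}-t_x)$. It follows that

$$
\omega(n_{(a,x)})\le q_a^{\,x-2},\qquad q_a=J_a/(J_a+b_a)<1. \tag{5}
$$

The same argument gives (5) for the ground state $\Omega_r$ of $H_r$.

Next reset the sample and all sites $x\le r$ to $\Omega_r$. By (5) and $0\le1-X_{uw}\le2(n_u+n_w)$, the bonds across the cut contribute $o(1)$ as $r\to\infty$. Thus $\omega(H_r)\le\epsilon_r+o(1)$. The gap then implies $\omega(p_r)\to1$, where $p_r\in\mathfrak A$ projects on $\Omega_r$. So $\omega(A)=\lim_r\langle\Omega_r,A\Omega_r\rangle$ for local $A$, and the ground state is unique.

Let $\mathcal H$ be the Hilbert space spanned by the states with finitely many flipped lead spins. The algebra $\mathfrak A$ acts irreducibly on it, and $H$ is a self-adjoint operator that implements $\tau_t$. The operator $H-V$ commutes with the number $N$ of flips and is at least $bN$. Therefore $D(H)\subset D(N)$.

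Let $N_{>r}$ count the flips beyond $r$. Dropping positive exchange terms gives

$$
H\ge\epsilon_r+\gamma(1-p_r)+bN_{>r}. \tag{6}
$$

Regard $\Omega_r$ as a vector of $\mathcal H$ with no flips beyond $r$. Then $\langle\Omega_r,H\Omega_r\rangle=\epsilon_r+o(1)$, so $\epsilon_r$ converges to the bottom of the spectrum of $H$. We shift this value to zero.

The right side of (6) is at least $\epsilon_r+\gamma(1-|\Omega_r\rangle\langle\Omega_r|)$. By the min-max principle, zero is a simple eigenvalue of $H$. Its eigenvector $\Omega$ is the limit of $\Omega_r$ for suitable phases, and it represents $\omega$. Since $bN\le H+\|V\|$, we also have

$$
\eta_r:=\|(N+1)^{1/2}(\Omega_r-\Omega)\|\to0 .
$$

If $\theta$ is a time reversal, then $A\mapsto\overline{\omega(\theta(A))}$ is a ground state, hence equal to $\omega$. Therefore $KA\Omega=\theta(A)\Omega$ defines an antilinear isometry of $\mathcal H$, with

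$$
K\Omega=\Omega,\qquad KA=\theta(A)K,\qquad Ke^{iHt}=e^{-iHt}K. \tag{7}
$$

Operators with the first and last properties always exist, by the spectral theorem. All the restrictions will come from the middle one.

## One magnon

Extend each lead to a doubly infinite chain, and set $\sigma^+_u=0$ for $x\le0$. Let $h$ be the hopping Hamiltonian with dispersion (3) on these chains. For square-summable $F$ and $\Phi$ define

$$
\sigma^+(F)=\sum_uF(u)\sigma_u^+,\qquad \sigma^{++}(\Phi)=\sum_{u,w}\Phi(u,w)\sigma_u^+\sigma_w^+ .
$$

These are compressions of bosonic creation operators, so

$$
\|\sigma^+(F)\xi\|\le\|F\|\,\|(N+1)^{1/2}\xi\|,\qquad \|\sigma^{++}(\Phi)\xi\|\le\|\Phi\|\,\|(N+2)\xi\|. \tag{8}
$$

We say that a bounded family $F$ escapes if its restriction to $x\le r$ tends to zero for every $r$. For escaping $F,F'$, for $\xi,\xi'\in D(N^{1/2})$, and for $A\in\mathfrak A$ with $A\Omega\in D(N^{1/2})$, we have

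$$
\langle\sigma^+(F')\xi',\sigma^+(F)\xi\rangle=\langle F',F\rangle\langle\xi',\xi\rangle+o(1), \tag{9}
$$

$$
A\,\sigma^+(F)\Omega=\sigma^+(F)A\Omega+o(1). \tag{10}
$$

Equation (9) is immediate when the flips of $\xi,\xi'$ lie in a bounded region, and it extends by (8). Equation (10) is immediate for local $A$. If $A$ is replaced by a local $A'$, then by (9) both sides change asymptotically by at most $\|A-A'\|\sup\|F\|$. This proves (10) in general.

Define $R_u=[H,\sigma_u^+]-\sum_wh(w,u)\sigma^+_w$. This operator vanishes for $x<0$, equals $J_a\sigma^+_{(a,1)}$ for $x=0$, and is local for $x=1$. For $x\ge2$ a direct calculation gives

$$
R_u=2J_a\sum_{w\sim u}\big(\sigma_w^+n_u-\sigma^+_un_w\big), \tag{11}
$$

where $w$ runs over the two neighbours of $u$. By (5), $\|R_u\Omega\|$ decays exponentially in $x$. The norms $\|(N+1)R_u\Omega\|$ are uniformly bounded, because $\Omega\in D(N)$. The Cauchy–Schwarz inequality then gives, for some $\mu>0$,

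$$
\|(N+1)^{1/2}R_u\Omega\|\le Ce^{-\mu x}. \tag{12}
$$

Put $IF=\sigma^+(F)\Omega$. The operator $HI-Ih$ maps $F$ to $\sum_uF(u)R_u\Omega$, so it is trace class. Pearson's theorem [19] states that in this situation $e^{iHt}Ie^{-iht}$ and $e^{iht}I^\dagger e^{-iHt}$ converge strongly as $t\to\pm\infty$, on the absolutely continuous subspaces of $h$ and $H$ respectively.

Let $m$ be the number of open leads and $\mathfrak h=L^2(\Delta;\mathbb C^m)$. To $f\in\mathfrak h$ we associate the wave packets

$$
f^\pm_t(a,x)=\int_\Delta dE\,\frac{f_a(E)}{\sqrt{2\pi v_a(E)}}\,e^{-iEt\pm ik_a(E)x}.
$$

They have norm $\|f\|$. The packet $f_t^\pm$ escapes as $t\to\pm\infty$, and moves off to $x=-\infty$ as $t\to\mp\infty$. By (9) the wave operators

$$
W_\pm f=\lim_{t\to\pm\infty}e^{iHt}If^\pm_t
$$

are isometries. They map into $\mathcal H_\Delta$, the absolutely continuous subspace of $H$ with energies in $\Delta$.

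*Both wave operators are onto $\mathcal H_\Delta$.* Suppose that a unit vector $\psi\in\mathcal H_\Delta$ is orthogonal to the range of $W_+$, and put $\psi_t=e^{-iHt}\psi$. The limit of $e^{iht}I^\dagger\psi_t$ as $t\to+\infty$ has energy in $\Delta$. It is orthogonal to every $f_0^+$ by assumption, and to every $f_0^-$ because $If_t^-\to0$. Hence $I^\dagger\psi_t\to0$. Also $\psi_t\to0$ weakly.

Let $\Pi_r$ be the finite-rank projector on $N_{>r}=0$, and let $I_rF=\sigma^+(1_{x>r}F)\Omega_r$. Then $I_rI_r^\dagger$ projects on the subspace where $p_r=1$ and $N_{>r}=1$. Since $2b\ge b+\gamma$, Eq. (6) gives

$$
H\ge\epsilon_r+(b+\gamma)\big(1-\Pi_r-I_rI_r^\dagger\big).
$$

By (8), $\|I_r-I1_{x>r}\|\le\eta_r$. Taking the expectation in $\psi_t$ and letting $t\to\infty$, we get $\langle\psi,H\psi\rangle\ge\epsilon_r+(b+\gamma)(1-\eta_r^2)$. As $r\to\infty$ this contradicts $\Delta\subset(b,b+\gamma)$. The proof for $W_-$ is the same with $t\to-\infty$.

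Thus $S=W_+^\dagger W_-$ is unitary and commutes with the energy, which defines the matrices $S(E)$. Explicitly,

$$
\langle g,Sf\rangle=\lim_{T\to\infty}\big\langle Ig^+_T,\;e^{-2iHT}If^-_{-T}\big\rangle . \tag{13}
$$

By (5), $\sigma^+(F)^\dagger\Omega\to0$ for escaping $F$, so this correlation function may be replaced by a commutator. In other words, $S_{ac}$ is the ground-state linear response of lead $a$ to a transverse drive on lead $c$.

## Two magnons

Let $\psi,\varphi,\psi',\varphi'\in\mathcal H_\Delta$. By Kadison's transitivity theorem [20], an irreducible $C^*$-algebra maps a given nonzero vector to any other vector. So we can write $\psi=B\Omega$, $\varphi=A\Omega$, $\psi'=B'\Omega$, $\varphi'=A'\Omega$ with operators in $\mathfrak A$. Consider the out-of-time-order correlator

$$
\mathcal C_t(B',A';B,A)=\big\langle\tau_t(B')A'\Omega,\;A\,\tau_t(B)\Omega\big\rangle .
$$

For large $t$, the operator $\tau_t(B)$ creates a distant incoming magnon, and $A$ then creates an outgoing one. They collide only if they use the same lead. In that case they acquire Bethe's phase [21]

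$$
\zeta_a(E,E')=\frac{\lambda_a(E)+\lambda_a(E')-i}{\lambda_a(E)+\lambda_a(E')+i},\qquad
\lambda_a=\frac12\cot\frac{k_a}2=\frac12\sqrt{\frac{4J_a}{E-b_a}-1}. \tag{14}
$$

Let $\zeta$ act on $\mathfrak h\otimes\mathfrak h$ by multiplying the component $(a,c)$ by $\zeta_a$ if $a=c$, and by $1$ otherwise. We now prove that, *for every choice of the four operators,*

$$
\lim_{t\to+\infty}\mathcal C_t=\langle\psi'\otimes\varphi',\,Z\,\psi\otimes\varphi\rangle,\qquad Z=(W_-\otimes W_+)\,\zeta\,(W_-\otimes W_+)^\dagger . \tag{15}
$$

Write $\psi=W_-f$ and $\varphi=W_+g$, and likewise for the primed vectors. We introduce an auxiliary time $T$. The symbol $\simeq$ will mean that the difference vanishes when we first take $\limsup_{t\to\infty}$ of its norm and then let $T\to\infty$. We have exactly

$$
\mathcal C_t=\big\langle\tau_T(B')e^{-iH(t-T)}\varphi',\;e^{-iH(t-2T)}\,\tau_{-T}(A)e^{iH(t-T)}\psi\big\rangle .
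$$

The definition of $W_\pm$ and Eqs. (10) and (9) give

$$
\tau_{-T}(A)e^{iH(t-T)}\psi\simeq\sigma^+(f^-_{T-t})\,e^{-iHT}\varphi\simeq\sigma^+(f^-_{T-t})\,\sigma^+(g^+_T)\Omega .
$$

In the same way, the vector on the left of the scalar product is $\simeq\sigma^+(g'^+_{t-T})\sigma^+(f'^-_{-T})\Omega$. Define isometries $U_s$ on $\mathfrak h\otimes\mathfrak h$ by $U_s(f\otimes g)=f^-_{s-t}\otimes g^+_s$. With $\rho=f\otimes g$ and $\rho'=f'\otimes g'$, we have shown that

$$
\mathcal C_t\simeq\big\langle\sigma^{++}(U_{t-T}\rho')\Omega,\;e^{-iH(t-2T)}\sigma^{++}(U_T\rho)\Omega\big\rangle. \tag{16}
$$

The central step is to show that, for every $\rho\in\mathfrak h\otimes\mathfrak h$,

$$
e^{-iH(t-2T)}\sigma^{++}(U_T\rho)\Omega\simeq\sigma^{++}(U_{t-T}\zeta\rho)\Omega. \tag{17}
$$

By (8) we may assume that $\rho$ is smooth, with compact support in $\Delta\times\Delta$. Define $\Phi_s(u,w)=(U_s\zeta\rho)(u,w)$ if $u=(a,y)$ and $w=(a,x)$ lie on one chain with $y<x$. In all other cases put $\Phi_s(u,w)=(U_s\rho)(u,w)$.

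The pair amplitude $\Phi_s(u,w)+\Phi_s(w,u)$ solves the two-magnon Schrödinger equation of the decoupled, doubly infinite chains. For magnons on different chains this is clear. On one chain, with $x_1<x_2$, the amplitude is a superposition of the waves

$$
\Psi(x_1,x_2)=e^{ik'x_1-ikx_2}+\zeta_a\,e^{-ikx_1+ik'x_2}.
$$

Such a wave is an eigenfunction provided $\Psi(x,x)+\Psi(x+1,x+1)=2\Psi(x,x+1)$. This condition reads

$$
(1+\zeta_a)\cos\frac{k'-k}2=e^{-i(k+k')/2}+\zeta_a\,e^{i(k+k')/2},
$$

and (14) is its solution.

We now insert this solution into the true dynamics. Since $H\Omega=0$,

$$
H\sigma_u^+\sigma_w^+\Omega=\Big(\sum_z\big[h(z,u)\sigma_z^+\sigma_w^++h(z,w)\sigma_u^+\sigma_z^+\big]+[R_u,\sigma_w^+]\Big)\Omega+\big(\sigma_w^+R_u+\sigma_u^+R_w\big)\Omega .
$$

On the doubly infinite chains, Eq. (11) gives

$$
[R_u,\sigma_w^+]=2J_a\Big(\delta_{uw}\sum_{z\sim u}\sigma_z^+\sigma_u^+-1_{w\sim u}\,\sigma_u^+\sigma_w^+\Big),
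$$

which contains only creation operators. There $R_u$ annihilates the aligned state, so the large bracket is exactly the two-magnon Hamiltonian. In the actual system the formula for $[R_u,\sigma_w^+]$ fails only for the finitely many pairs with $u$ at $x=1$ and $w$ at $x=1,2$. Using (8) and (12), we conclude that

$$
\big\|(H-i\partial_s)\,\sigma^{++}(\Phi_s)\Omega\big\|\le C\sum_{u:\,x\ge0}e^{-\mu x}\big(\|\Phi_s(u,\cdot)\|+\|\Phi_s(\cdot,u)\|\big). \tag{18}
$$

Let $v_0>0$ be the least velocity on the support of $\rho$. To bound $\|(U_s\rho)(\cdot,u)\|$, use Plancherel's identity in the first variable. This removes the dependence on $t$, and leaves an integral over $E'$ with phase $-E's+k(E')x$. For $0\le x\le v_0s/2$ the derivative of the phase has modulus at least $s/2$, and two integrations by parts give the bound $Cs^{-2}$.

In the same way $\|(U_s\rho)(u,\cdot)\|\le C(t-s)^{-2}$ for $0\le x\le v_0(t-s)/2$. Both bounds hold for $\zeta\rho$ too. Larger $x$ are suppressed by the factor $e^{-\mu x}$. So the right side of (18) is at most $C[s^{-2}+(t-s)^{-2}]$, with $C$ independent of $t$. Duhamel's formula on $[T,t-T]$ now yields

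$$
e^{-iH(t-2T)}\sigma^{++}(\Phi_T)\Omega=\sigma^{++}(\Phi_{t-T})\Omega+O(1/T),
$$

uniformly in $t$.

Let $t\to\infty$ at fixed $T$. In $U_T(f\otimes g)$ the first factor escapes and the second is fixed, so the weight of the region $y<x$ tends to zero. By density this holds for every vector of $\mathfrak h\otimes\mathfrak h$. Hence $\Phi_T=U_T\rho+o(1)$. At $s=t-T$ the roles of the two factors are exchanged, and $\Phi_{t-T}=U_{t-T}\zeta\rho+o(1)$. This proves (17).

Finally, two applications of (9) show that

$$
\langle\sigma^{++}(U_{t-T}\rho')\Omega,\,\sigma^{++}(U_{t-T}\rho'')\Omega\rangle\simeq\langle\rho',\rho''\rangle
$$

for product vectors $\rho',\rho''$. By (8) the same holds for all vectors. Taking $\rho''=\zeta\rho$ and using (16) and (17), we get $\mathcal C_t\simeq\langle\rho',\zeta\rho\rangle$. Since $\mathcal C_t$ does not depend on $T$, this is (15).

## From time reversal to Onsager relations

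Suppose that $\theta$ is a time reversal. By (7), $K$ commutes with all real functions of $H$, so it maps $\mathcal H_\Delta$ into itself. The space $\mathcal H_\Delta$ is a direct integral over $E$ of $m$-dimensional spaces. On each of them $K$ acts as an antilinear isometry $K(E)$, which is antiunitary because $m$ is finite.

Apply $K$, and then $e^{iHt}$, to both vectors in the definition of $\mathcal C_t$. We obtain

$$
\mathcal C_t(B',A';B,A)=\big\langle\tau_t(\theta A)\,\theta(B)\Omega,\;\theta(B')\,\tau_t(\theta A')\Omega\big\rangle=\mathcal C_t(\theta A,\theta B;\theta A',\theta B').
$$

The four new operators belong to $\mathfrak A$, and they create the vectors $K\varphi,K\psi,K\varphi',K\psi'\in\mathcal H_\Delta$. So (15) applies to both sides. With the antiunitary $\mathcal K(\psi\otimes\varphi)=K\varphi\otimes K\psi$, it gives

$$
Z=\mathcal K^{-1}Z^\dagger\mathcal K. \tag{19}
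$$

Let $\psi_a^-(E)$ and $\psi_a^+(E)$ be the orthonormal bases of incoming and outgoing states defined by $W_-$ and $W_+$, so that $S_{ac}=\langle\psi_a^+,\psi_c^-\rangle$. Let $P_a^\pm$ be their projectors, and put $Q_a^\pm=K^{-1}P_a^\pm K$. Since $\zeta_a$ is symmetric in its arguments, Eq. (19) says that for almost all $(E,E')$

$$
\sum_a(\zeta_a-1)\,P_a^-(E)\otimes P_a^+(E')=\sum_a(\zeta_a-1)\,Q_a^+(E)\otimes Q_a^-(E'). \tag{20}
$$

By (14), $\zeta_a$ is never equal to $1$. If $a$ and $c$ are not identical, then $\lambda_a$ and $\lambda_c$ are different analytic functions, and $\zeta_a\ne\zeta_c$ almost everywhere. Hence the eigenspace of the left side of (20) with eigenvalue $\zeta_a-1$ is spanned by the vectors $\psi_c^-(E)\otimes\psi_c^+(E')$ with $c$ identical to $a$.

A combination of these vectors with two or more nonzero coefficients is entangled. The right side of (20) provides an orthonormal basis of the same eigenspace made of product vectors. The two bases therefore agree up to order and phases:

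$$
P_a^-(E)=Q^+_{\pi a}(E),\qquad P_a^+(E')=Q^-_{\pi a}(E'),
$$

where $\pi$ permutes identical leads. The first equation determines $\pi$ from $E$ alone, and the second determines it from $E'$ alone. So $\pi$ is constant almost everywhere.

We have shown that $K\psi_a^\mp$ equals $\psi^\pm_{\pi a}$ up to a phase. Any time reversal thus turns a magnon arriving from one lead into a magnon leaving through an identical lead. Consequently

$$
S_{ac}=\langle K\psi_c^-,K\psi_a^+\rangle=e^{i(\alpha_a+\beta_c)}S_{\pi c,\pi a},
$$

which completes the proof of (4).

## Examples

Consider three chains with no sample, whose first spins are joined in a triangle:

$$
V=J\sum_{a<c}\big(1-X_{(a,1),(c,1)}\big),\qquad J_a=J,\qquad b_a=b+d_a, \tag{21}
$$

with $0=d_1<d_2<d_3<4J$. This is a Heisenberg magnet with uniform exchange in an inhomogeneous field, as in [8]. The field directions enter through

$$
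\chi=\mathbf e_1\cdot(\mathbf e_2\times\mathbf e_3),\qquad \kappa=1+\mathbf e_1\cdot\mathbf e_2+\mathbf e_2\cdot\mathbf e_3+\mathbf e_3\cdot\mathbf e_1 .
$$

If $\chi=0$, the fields are coplanar, and the site-by-site conjugation found in [8] is a time reversal of the infinite magnet. In contrast, *if $\kappa\chi\ne0$ and $b$ is large enough, the magnet (21) has no time reversal.* This covers three orthogonal fields, for which $\kappa=|\chi|=1$.

To prove it, let $|0\rangle$ be the state with every spin along its field. Before the shift of the energy we have $H_r\ge bN$ and $\langle0|H_r|0\rangle\le3J$. So the gap assumption holds with $\gamma=b-3J$. For $b\ge7J$ we may take $\Delta=(b+d_3,b+4J)$, where all three leads are open. By (4), it suffices to show that $\mathcal T_{12}\ne\mathcal T_{21}$ on a set of positive measure.

We let $b\to\infty$, regarding wave packets as functions of $E-b$. The operators $R_u$ do not depend on $b$, and $q_a\le1/8$. So $\|R_u\Omega\|$ decays exponentially, uniformly in $b$. For smooth compactly supported $f$, the integration by parts used above gives $\|(HI-Ih)f_t^\pm\|\le Ct^{-2}$ as $t\to\pm\infty$. The limit (13) is therefore reached with an error $O(1/T)$ that is uniform in $b$.

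At fixed $T$ the limit $b\to\infty$ is easy to take. We have $\langle\Omega,N\Omega\rangle\le3J/b$, so $\Omega\to|0\rangle$ in the norm $\|(N+1)^{1/2}\cdot\|$. The unshifted ground energy lies between $\langle\Omega,V\Omega\rangle$ and $\langle0|V|0\rangle$, and so tends to the latter. In the interaction picture with respect to the leads, the parts of $V$ that change $N$ by $j\ne0$ equal $e^{ijbt}$ times a differentiable operator independent of $b$. An integration by parts in Duhamel's formula shows that they alter the propagator by $O(1/b)$.

Hence $S$ converges weakly to the scattering matrix of a single magnon, hopping on three half-lines whose ends are coupled by the Hermitian matrix

$$
\hat V_{ac}=\langle0|\sigma^-_{(a,1)}\big(V-\langle0|V|0\rangle\big)\sigma^+_{(c,1)}|0\rangle .
$$

The limit is unitary, so the convergence is strong. In particular the transmissions converge in $L^1$.

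In the limiting problem, the scattering solution is $\psi(a,x)=(\delta_{ac}e^{-ik_ax}+S_{ac}e^{ik_ax})/\sqrt{v_a}$. The Schrödinger equation at $x=1$ becomes $J[\psi(a,1)-\psi(a,0)]=\sum_{a'}\hat V_{aa'}\psi(a',1)$. Solving it gives, for $a\neq c$,

$$
\mathcal T_{ac}=v_av_c\,\big|(D^{-1})_{ac}\big|^2,\qquad D_{ac}=J(1-e^{-ik_a})\,\delta_{ac}-\hat V_{ac}.
$$

The matrix $D$ is invertible, because its imaginary part is $\operatorname{diag}(v_a/2)>0$. By Cramer's rule $(D^{-1})_{12}=(\hat V_{12}D_{33}+\hat V_{13}\hat V_{32})/\det D$, and likewise with $1$ and $2$ exchanged. Therefore

$$
\mathcal T_{12}-\mathcal T_{21}=-\frac{2v_1v_2v_3\,\operatorname{Im}\big(\hat V_{12}\hat V_{23}\hat V_{31}\big)}{|\det D|^2}.
$$

Choose the spinor $|-\mathbf e\rangle$ to be the textbook time reverse of $|\mathbf e\rangle$. For $a\ne c$ we then have

$$
\hat V_{ac}=-J\langle-\mathbf e_a|-\mathbf e_c\rangle\langle\mathbf e_c|\mathbf e_a\rangle=-J\langle\mathbf e_c|\mathbf e_a\rangle^2 .
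$$

Since $\langle\mathbf e_1|\mathbf e_3\rangle\langle\mathbf e_3|\mathbf e_2\rangle\langle\mathbf e_2|\mathbf e_1\rangle=(\kappa-i\chi)/4$, the limiting asymmetry is

$$
\mathcal T_{12}-\mathcal T_{21}=-\frac{J^3\,v_1v_2v_3\,\kappa\chi}{4\,|\det D|^2}. \tag{22}
$$

It is nonzero throughout the band when $\kappa\chi\ne0$, which proves the claim. Because $H$ and $-H$ have the same time reversals, the claim also holds for antiferromagnetic exchange and reversed fields.

The same model shows that the permutation in (4) cannot be dropped. Take orthogonal fields and $d_1=d_2$. The reflection of spin space that swaps $\mathbf e_1$ and $\mathbf e_2$ is antiunitary. Combined with the exchange of leads 1 and 2, it is a time reversal, although (22) still gives $\mathcal T_{12}\ne\mathcal T_{21}$.

We can now see what happens to the antiunitary symmetries of the finite magnets. Suppose that the infinite magnet has no time reversal, and let $K_r$ be any antiunitaries commuting with $H_r$. *Then there are a single-site Pauli operator $\sigma$ and a number $\eta>0$ with the following property. For every $\ell$ there are arbitrarily large $r$ for which $K_r\sigma K_r^\dagger$ is at norm distance at least $\eta$ from all operators supported in $x\le\ell$.*

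Indeed, if this failed, the sequence $K_r\sigma K_r^\dagger$ would be precompact in $\mathfrak A$ for every $\sigma$. Along a diagonal subsequence, $K_rAK_r^\dagger$ would then converge for every local $A$. The limit would extend to an isometric map $\theta$ with the first three properties in (2). Each $K_r$ reverses the dynamics of $H_r$, which converges in norm on every observable. So $\theta$ would have the fourth property too, a contradiction.

## Discussion

The omnipresence of unconventional time reversals does not survive the thermodynamic limit. The infinite magnet (21) still has antiunitary operators that commute with its Hamiltonian, but none of them maps observables to observables. This proves, in the strongest form available for an infinite system, the absence of symmetry that [8] anticipated for non-coplanar fields.

When a time reversal does exist, it has a physical consequence that requires no knowledge of how it acts. For distinct leads it gives $\mathcal T_{ac}=\mathcal T_{ca}$. Together with the Onsager–Casimir relation, this makes every transmission in $\Delta$ even in the field, so these transmissions show no Umkehreffekt. The violations found in [8] are unaffected, since they concern components of individual spins rather than transport between leads.

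The interaction in the leads is essential. For free fermions, let $j$ be complex conjugation in a spectral representation of the one-particle Hamiltonian. The map $a^\dagger(f)\mapsto a^\dagger(jf)$ is then a time reversal of the infinite system, even for a nonreciprocal junction. Both conclusions of [8] persist in that case, because nothing prevents $j$ from mixing the leads. In the Heisenberg magnet the inequality $\zeta_a\ne1$ forbids such mixing.

Our reciprocity theorem concerns single magnons above the ground state. We have not shown that an arbitrary time reversal makes the Green–Kubo coefficients symmetric at positive temperature, where magnons have a finite density. That question remains open, as does the construction of a translation-invariant chain without time reversal.
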